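\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\fkm}{\mathfrak m}
\newcommand{\fkp}{\mathfrak p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Discriminant groups and resolution trees of wild cyclic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quotients of $k[[u,v]]$ by automorphisms of order $p=\operatorname{char}k$ which are ramified precisely at the origin, and determine their discriminant groups. For odd $p$ every elementary abelian $p$-group occurs, as conjectured by Lorenzini and Schr\"oer. For $p=2$ exactly those of even rank occur. We also show that, up to subdivision, the resolution graphs are exactly the finite trees having a node.
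\end{abstract}

\section{Introduction}

A two-dimensional quotient singularity in characteristic zero has a resolution graph with at most one node. Wild quotients are far less understood, even for a group of prime order. Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\sigma$ be a $k$-automorphism of order $p$ of $A=k[[u,v]]$ which acts freely outside the closed point. Let $N$ be the intersection matrix of the minimal good resolution of $\Spec A^\sigma$. Lorenzini proved in \cite{L1} that the dual graph is a tree and that the discriminant group $\Phi=\operatorname{coker}N$ is isomorphic to $(\ZZ/p\ZZ)^s$ for some $s\ge0$. Ito and Schr\"oer showed in \cite{IS} that the tree has a node. The problem of characterizing the matrices, groups and graphs which occur is posed by Lorenzini and Schr\"oer in the introduction of \cite{LS2}.

In this article we solve the problem for the groups and, up to subdivision, for the graphs. We do not characterize the matrices themselves; for work on that question, see \cite{L4}.

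Let us first consider the groups. Diagonal actions on products of curves give every $s\ge2$ with $s\not\equiv1 \pmod p$ (see \cite{L2}), and by the work of Mitsui \cite{Mi} they give no other values. Lorenzini and Schr\"oer conjectured in \cite{LS2} that every $s\ge0$ occurs when $p$ is odd. They proved this for $s=0$ and $s=1$, and obtained the remaining values from actions which are ramified along a curve. For $p=2$ they asked whether odd values of $s$ are impossible. Theorem~\ref{groups} proves the conjecture and answers the question affirmatively. The obstruction in characteristic two is that the diagonal entries of $N^{-1}$ are integers (Proposition~\ref{diagonal}), so that $\Phi$ carries a nondegenerate alternating form.

As to the graphs, Lorenzini asked in \cite{L3} whether there can be more than one node. Ito and Schr\"oer \cite{IS} found such graphs for certain noncyclic $p$-groups, and many graphs for the group of order $p$ are computed in \cite{L4} and \cite{LS2}. Theorem~\ref{trees} says that, for each $p$, every finite tree with a node is homeomorphic to the graph of some $A^\sigma$.

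The existence statements rest on two results. Proposition~\ref{graph} reads off the shape of the graph and the order of $\Phi$ from the infinitely near points of a single invariant curve. It requires no equations for $A^\sigma$. Proposition~\ref{action} then provides explicit automorphisms whose invariant curves can be prescribed with great freedom. As in the actions of Artin \cite{A1} and the moderately ramified actions of \cite{LS1}, a function is translated by an invariant. Here the translated function is the product $uv$.

The last section contains examples, including a singularity with $p=3$ and $s=4$.

\section{Preliminaries}

This section sets up the terminology and collects the facts we need. The field $k$ and the ring $(A,\fkm)$ are as above.

\medskip\noindent
{\bf (2.1)}\quad
Let $\sigma$ be a $k$-automorphism of $A$ of order $p$. It is {\it ramified precisely at the origin\/} if the elements $\sigma(a)-a$, $a\in A$, generate an $\fkm$-primary ideal. We then call $A^\sigma$ a {\it wild cyclic quotient singularity}. It is a complete normal local ring, and $\Spec A\to\Spec A^\sigma$ is finite, and \'etale outside the closed point. For any automorphism $\sigma$ of order $p$ we write $\Nm(a)=\prod_{i=0}^{p-1}\sigma^i(a)$.

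\medskip\noindent
{\bf (2.2)}\quad
A resolution is {\it good\/} if its exceptional curves are smooth and have normal crossings. The {\it resolution graph\/} is the dual graph of the minimal good resolution. The {\it discriminant group\/} $\Phi$ is the cokernel of the intersection matrix, and does not depend on the resolution. The {\it determinant\/} of a set of exceptional curves is the absolute value of the determinant of their intersection matrix; it is $1$ for the empty set.

A {\it node\/} of a tree is a vertex of valency at least three, and a {\it leaf\/} is a vertex of valency one. When the nodes are removed, the components containing a leaf are the {\it terminal chains}. Two trees are homeomorphic if they become isomorphic when the vertices of valency two are suppressed.

For a wild cyclic quotient singularity, $\Phi$ is killed by $p$ and the resolution graph is a tree (\cite[Theorems 2.6 and 2.8]{L1}). This tree has a node (\cite[Corollary 2.2]{IS}). If $p=2$, then $A^\sigma$ is a hypersurface, and hence Gorenstein (\cite{A1}). For every $p$, the equation
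$$z^p-(xy^2)^{p-1}z-y^{2p+1}+x^{p+1}=0$$
defines a wild cyclic quotient singularity with $\Phi=0$. For odd $p$ this is proved in \cite[Section 7]{LS2}, and for $p=2$ it is the double point $E_8^2$ of \cite{A2}.

\medskip\noindent
{\bf (2.3)}\quad
Let $f\in\fkm$ be reduced and nonzero, and let $X\to\Spec A$ be its minimal embedded resolution. Write $\operatorname{div}_X(f)=\sum m_EE$. The components $E$ are the exceptional curves and the strict transforms of the branches of $f$. The latter have $m_E=1$. We call $m_E$ the {\it multiplicity\/} of $E$, and a point lying on two components a {\it double point}. The dual graph $\Gamma(f)$ of all the components is a tree, in which the branches are leaves. By minimality, an exceptional curve which is not a node of $\Gamma(f)$ has self-intersection at most $-2$.

\medskip\noindent
{\bf (2.4)}\quad
Let $(a,b)\in\ZZ^2\setminus p\ZZ^2$, and set $M=p\ZZ^2+\ZZ(a,b)$. The ring
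$$S(a,b)=k[[M\cap\NN^2]]$$
is a normal toric ring with two boundary curves, and its minimal resolution does not depend on the characteristic (see \cite[Chapter I]{KKMS}). If $p\mid ab$, then $S(a,b)$ is regular and the boundary curves cross normally. Otherwise the exceptional divisor is a chain of smooth rational curves with determinant $p$, and the boundary curves meet it transversally at opposite ends.

\medskip\noindent
{\bf (2.5)}\quad
On a normal surface we use the rational intersection numbers of Mumford \cite{Mu}. Let $Y\to Z$ be a resolution. Let $\mathcal E$ be a finite set of complete curves on $Z$, and let $\mathcal P$ be a finite set of points containing all singular points of $Z$ on these curves. Consider the strict transforms of the curves in $\mathcal E$ together with the exceptional curves over $\mathcal P$. Their determinant is the determinant of $\mathcal E$ times the determinants of the exceptional divisors over the points of $\mathcal P$. Indeed, replacing the strict transforms by the pullbacks is a unipotent change of basis which makes the intersection matrix block diagonal.

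\section{Main results}

We begin with the invariants at a point where two stable curves cross. The same toric rings are familiar from quotients by $p$-closed vector fields (see \cite{H}).

\begin{lemma}\label{toric}
Let $\sigma$ be a $k$-automorphism of order $p$ of $O=k[[t_1,t_2]]$ which preserves the ideals $(t_1)$ and $(t_2)$. Suppose that some unit multiple $f$ of $t_1^at_2^b$ is invariant, where $(a,b)\notin p\ZZ^2$. Then there is an isomorphism $S(a,b)\to O^\sigma$ which sends the monomial with exponent $(i,j)$ to a unit multiple of $t_1^it_2^j$.
\end{lemma}

\begin{proof}
Consider the group of invariant elements of the form $\varepsilon t_1^it_2^j$, where $\varepsilon\in O^\times$ and $i,j\in\ZZ$. It contains $\Nm(t_1)$, $\Nm(t_2)$ and $f$, so its image in $\ZZ^2$ contains $M=p\ZZ^2+\ZZ(a,b)$. As $M$ is free, there is a homomorphic section over $M$. This gives a local homomorphism $S(a,b)\to O^\sigma$ of the required form.

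The ring $O$ is finite of rank $p^2$ over $k[[p\NN^2]]$, whereas $S(a,b)$ has rank $p$ over it. The homomorphism is therefore finite and, by dimension, injective. Moreover, $O$ has rank $p$ over both $S(a,b)$ and $O^\sigma$. Since $S(a,b)$ is normal, the two rings coincide.
\end{proof}

We can now describe a quotient in terms of an invariant curve.

\begin{proposition}\label{graph}
Let $\sigma$ be an automorphism of $A$ of order $p$ which is ramified precisely at the origin. Let $f\in\fkm$ be a reduced invariant element with $r$ branches, each of them stable under $\sigma$. Suppose that $\Gamma(f)$ has a node and that the multiplicity of every node is prime to $p$. Then the resolution graph of $A^\sigma$ is homeomorphic to $\Gamma(f)$, and
$$\Phi\cong(\ZZ/p\ZZ)^{r-1}.$$
\end{proposition}

\begin{proof}
Let $X$ be as in (2.3). Every point which is blown up is an infinitely near point on a branch, and is therefore fixed. So $\sigma$ lifts to $X$, preserves every component of $\operatorname{div}_X(f)$, and fixes every double point. Let $q\colon X\to Z=X/\langle\sigma\rangle$ be the quotient. The normal surface $Z$ is proper over $\Spec A^\sigma$, and isomorphic to it outside the closed point.

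Call a component $E$ {\it special\/} if $p\mid m_E$. A special component is exceptional and has at most two neighbours. Since $\operatorname{div}_X(f)\cdot E=0$, the sum of their multiplicities is divisible by $p$. Hence, if $E$ has only one neighbour, or has a special neighbour, then all its neighbours are special. The same would then hold for these neighbours, and so for the whole tree. This is impossible, because the branches are not special. Thus a special component has exactly two neighbours, and neither is special.

We next describe $Z$ at $q(\xi)$, where $\xi$ is a closed point of an exceptional curve $E$. If $\xi$ is not fixed, then $q$ is \'etale at $\xi$, so that $Z$ and $q(E)$ are regular at $q(\xi)$. Suppose that $\xi$ is fixed, and set $O=\widehat{\mathcal O}_{X,\xi}$. The completed local ring of $Z$ is then $O^\sigma$.

If $\xi$ is a double point, Lemma~\ref{toric} applies. By (2.4), $q(\xi)$ is a regular point when $\xi$ lies on a special component. Otherwise it is resolved by a chain of determinant $p$. The lemma also shows that $q^*q(E)=e_EE$, where $e_E=p$ if $E$ is special and $e_E=1$ if not.

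Suppose that $\xi$ is not a double point. Let $t\in\mathcal O_{X,\xi}$ be an equation of $E$, so that $f$ is a unit multiple of $t^{m_E}$. If $E$ is not special, choose integers $\alpha,\beta$ with $\alpha m_E+\beta p=1$. Then $t'=f^\alpha\Nm(t)^\beta$ is an invariant equation of $E$. Extend $t$ to a regular system of parameters $t,t_1$. The ideal $(t',\Nm(t_1))$ has colength $p$ in $O$. Comparing ranks, we get
$$O^\sigma=k[[t',\Nm(t_1)]].$$

If $E$ is special, then $\sigma$ fixes its two double points. An automorphism of order $p$ of $\mathbb P^1$ has only one fixed point, so $\sigma$ is the identity on $E$. The restriction of $\sigma(t)/t$ to $E$ is then a $p$-th root of unity, hence equal to $1$. The invariant unit $w=f/\Nm(t)^{m_E/p}$ therefore has the same restriction to $E$ as $f/t^{m_E}$. Let $z$ be a coordinate on $E$ in which the double points are $0$ and $\infty$, and let $m'$ be the multiplicity of the neighbour at $0$. The divisors of $w|_E$ and $z^{m'}$ are congruent modulo $p$. It follows that
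$$d\log(w|_E)=m'\,dz/z,$$
which does not vanish at $\xi$. So $w-w(\xi),t$ is a regular system of parameters, and as before
$$O^\sigma=k[[w-w(\xi),\Nm(t)]].$$
In both cases $Z$ and $q(E)$ are regular at $q(\xi)$.

Resolving the toric points of $Z$ now gives a good resolution $Y$ of $\Spec A^\sigma$. Its dual graph arises from $\Gamma(f)$ by subdividing some edges and then deleting the vertices corresponding to the branches.

Let us compute some determinants. Let $\mathcal E$ be a set of exceptional curves on $X$ with determinant $\delta$, and suppose that $j$ of them are special. Let $\mathcal P$ be the set of double points on these curves. Exactly $2j$ of these points lie on a special member of $\mathcal E$. Suppose that no other special component meets $\mathcal P$. Since
$$q(E)\cdot q(E')=\frac{e_Ee_{E'}}p\,E\cdot E',$$
it follows from (2.5) that the curves on $Y$ lying over $q(\mathcal E)$ have determinant
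$$\delta\,p^{2j-\#\mathcal E}\,p^{\#\mathcal P-2j}=\delta\,p^{\#\mathcal P-\#\mathcal E}.\qquad(\ast)$$
If $\mathcal E$ consists of all exceptional curves, then $\delta=1$ and $\#\mathcal P=\#\mathcal E+r-1$. Thus $\#\Phi=p^{r-1}$, and the claim about $\Phi$ follows from (2.2).

Consider finally a terminal chain of $\Gamma(f)$. If it consists of a single branch, it gives on $Y$ a chain of determinant $p$. Otherwise we apply $(\ast)$ to its exceptional curves, which is allowed because the adjacent node is not special. If the chain ends in a branch, we obtain the determinant $p\delta$. If it does not, we obtain $\delta$, and $\delta\ge2$ by (2.3). In every case the corresponding chain on $Y$ has determinant greater than one. In particular it is nonempty, so the graph of $Y$ is homeomorphic to $\Gamma(f)$.

The minimal good resolution is obtained from $Y$ by successively contracting $(-1)$-curves of valency at most two. Such contractions preserve the determinants of the terminal chains, so none of these chains disappears. The homeomorphism type of the graph is therefore unchanged.
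\end{proof}

Our next task is to construct automorphisms together with invariant curves. Let $P=P_1\cdots P_b\in k[x,y]$, where $P_i$ is monic of degree $n_i\ge1$ in $x$ and $P_i\in(x,y)^{n_i}$. Set $n=n_1+\dots+n_b$. In the three-dimensional power series ring $R=k[[u,v,\theta-1]]$ we put
$$x=uv\quad\hbox{and}\quad y=u^p\theta.$$
Then $P_i(x,y)=u^{n_i}g_i$, where $g_i\in k[u,\theta][v]$ and $g_i\equiv v^{n_i}\pmod u$. Set
$$g=g_1\cdots g_b\quad\hbox{and}\quad f=ug=P(x,y)/u^{n-1}.$$

\begin{proposition}\label{action}
Suppose that $n\not\equiv1\pmod p$ and that $P$ is separable over $k(y)$. Then one can substitute for $\theta$ an element of $1+\fkm$ in such a way that $A$ has an automorphism $\sigma$ of order $p$ with the following properties:
\begin{enumerate}
\item[$(1)$] $\sigma$ is ramified precisely at the origin;
\item[$(2)$] $\sigma(f)=f$, and the ideals $(u),(g_1),\dots,(g_b)$ are stable under $\sigma$.
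\end{enumerate}
\end{proposition}

\begin{proof}
We first work in $R$. Regard $g$ as a polynomial in $v$, with derivative $g_v$. Write $g(v+g)$ for the result of substituting $v+g$ for $v$, and similarly for $g_i$. By Taylor expansion, $g(v+g)/g$ belongs to $R$ and is congruent to $1+g_v$ modulo $g$. Since $n\ge2$, it lies in $1+(u,v)R$. As $n-1$ is prime to $p$, there is a unique $U\in1+(u,v)R$ with
$$U^{n-1}=g(v+g)/g.$$
Define a local $k$-endomorphism of $R$ by
$$\sigma(u)=uU,\qquad \sigma(v)=(v+g)U^{-1},\qquad \sigma(\theta)=\theta U^{-p}.$$
Then $\sigma(x)=x+f$ and $\sigma(y)=y$. Since $P_i(x+f,y)=u^{n_i}g_i(v+g)$, we obtain
$$\sigma(g_i)=g_i(v+g)U^{-n_i}\in g_iR,\qquad \sigma(f)=uU\,g(v+g)U^{-n}=f.$$
It follows that $\sigma^p$ fixes $x$, $y$ and $f$, and hence $u^{n-1}=P(x,y)/f$. So $\sigma^p(u)/u$ is an $(n-1)$-th root of unity in $1+(u,v)R$, and must be $1$. Thus $\sigma^p$ fixes $u$, $v=x/u$ and $\theta=y/u^p$. In other words, $\sigma^p$ is the identity.

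Now consider the invariant element $w=\Nm(u)/y-1\in R$. It is congruent to $\theta^{-1}-1$ modulo $(u,v)$, so $u,v,w$ is a regular system of parameters of $R$. Therefore $R/wR=k[[u,v]]=A$. This determines the substitution for $\theta$, and $\sigma$ induces an automorphism of $A$ satisfying (2).

It remains to prove (1), which also shows that this automorphism is not the identity. Let $\fkp\subset A$ be a prime containing every $\sigma(a)-a$. It contains $\sigma(x)-x=ug$ and $\sigma(u)-u=u(U-1)$. Suppose that $u\notin\fkp$. Then $g$ and $U-1$ lie in $\fkp$, and hence so does the image of $g_v$. Therefore $\fkp$ contains $P(x,y)=u^ng$ and $P_x(x,y)=u^{n-1}g_v$. It then contains the resultant of $P$ and $P_x$, which is a nonzero polynomial in $y$. This gives $u^p\theta=y\in\fkp$, a contradiction.

So $u\in\fkp$. Modulo $u$ we have $g\equiv v^n$ and $U^{n-1}\equiv(1+v^{n-1})^n$, whence
$$\sigma(v)\equiv v(1+v^{n-1})^{-1/(n-1)}\pmod u.$$
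Thus $\sigma(v)-v$ is a unit multiple of $v^n$ modulo $u$, and $\fkp=\fkm$.
\end{proof}

We now adapt $P$ to a given tree. Let $T$ be a finite tree which has a node and no vertex of valency two. Let $L$ be the number of its leaves. Choose one leaf as the root, so that every node has at least two children. Choose a node $\mu$ all of whose children are leaves, and let $\kappa$ be the number of these children.

\begin{lemma}\label{realize}
Let $d$ be a positive integer prime to $p$. Set
$$(n,s)=\begin{cases}(L-1,\ L-1)&\hbox{if }d=1;\\
(L-1-\kappa+d(\kappa-1),\ L-2)&\hbox{if }d>1.\end{cases}$$
If $n\not\equiv1\pmod p$, then there is a wild cyclic quotient singularity with $\Phi\cong(\ZZ/p\ZZ)^s$ whose resolution graph is homeomorphic to $T$.
\end{lemma}

\begin{proof}
At each node, label the edges leading to its children by distinct elements of $k^\times$. Let $\nu$ be a node at distance $h$ from the root. Let $c_1,\dots,c_{h-1}$ be the successive labels on the path from the root to $\nu$. Set
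$$\psi_\nu=\sum_{i=1}^{h-1}c_iy^i\quad\hbox{and}\quad
(d_\nu,e_\nu)=\begin{cases}(1,h)&\hbox{if }\nu\ne\mu;\\ (d,dh+1)&\hbox{if }\nu=\mu.\end{cases}$$
For a leaf $\lambda$ which is joined to its parent $\nu$ by an edge with label $c$, put
$$P_\lambda=(x-\psi_\nu)^{d_\nu}-cy^{e_\nu}\in(x,y)^{d_\nu}.$$
Let $P$ be the product of these polynomials, where one child of $\mu$ is omitted if $d>1$. It has $s$ factors and degree $n$ in $x$. Its roots $\psi_\nu+c^{1/d_\nu}y^{e_\nu/d_\nu}$ are distinct, so Proposition~\ref{action} applies. We will check that the resulting element $f=u\prod g_\lambda\in A$ satisfies the assumptions of Proposition~\ref{graph}.

Set $v_\nu=v-\psi_\nu(y)/u$ and $\omega_\nu=pe_\nu-d_\nu$. Then $u,v_\nu$ is a regular system of parameters of $A$, and the integers $d_\nu$ and $\omega_\nu$ are coprime. If an edge with label $c$ leads from $\nu$ to a leaf $\lambda$, or to a node $\nu'$, then
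$$g_\lambda=v_\nu^{d_\nu}-c\,\theta^{e_\nu}u^{\omega_\nu},\quad\hbox{respectively}\quad
v_{\nu'}=v_\nu-c\,\theta^{e_\nu}u^{\omega_\nu}.$$
In particular, each $g_\lambda$ is irreducible. Note also that $\omega_\nu/d_\nu\ge1$, and that this ratio increases strictly as we move away from the root.

Let $E_\nu$ be the prime divisor corresponding to the monomial valuation with $\ord(u)=d_\nu$ and $\ord(v_\nu)=\omega_\nu$. If $d_\nu=1$, it is obtained by blowing up the first $\omega_\nu$ points on the smooth curve $v_\nu=0$. The branches passing through all these points are, apart from $u=0$ when $\omega_\nu=1$, the $g_\lambda$ with $\lambda$ a descendant of $\nu$. Such a branch then meets $E_\nu$ at the point $v_\nu/u^{\omega_\nu}=c$, where $c$ labels the edge from $\nu$ towards $\lambda$. The children of $\nu$ thus correspond to distinct points of $E_\nu$ lying on no earlier exceptional curve. If the child is a leaf, its branch is the only one through that point, and it is transversal to $E_\nu$.

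If $d>1$, the $\kappa-1$ branches $v_\mu^d=c\,\theta^{e_\mu}u^{\omega_\mu}$ are resolved by the Euclidean algorithm for $(d,\omega_\mu)$. They meet the last curve $E_\mu$ transversally at distinct points. This curve has two exceptional neighbours. One lies in the direction of the first exceptional curve, and the other begins a terminal chain containing no branch. That chain takes the place of the omitted child of $\mu$.

Finally, the branch $u=0$ is separated from the others by the first blowup, and corresponds to the root. So $f$ is reduced with $s+1$ branches, $\Gamma(f)$ is a subdivision of $T$, and its nodes are the curves $E_\nu$.

To find their multiplicities, write $P$ as a polynomial in $x-\psi_\nu=uv_\nu$ and $y=u^p\theta$. These two elements have orders $pe_\nu$ and $pd_\nu$ along $E_\nu$, and their initial forms $uv_\nu$ and $u^p$ are algebraically independent. Hence the order of $P(x,y)$ is divisible by $p$, and
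$$m_{E_\nu}=\ord_{E_\nu}P(x,y)-(n-1)d_\nu\not\equiv0\pmod p.$$
The lemma now follows from Proposition~\ref{graph}.
\end{proof}

This gives our first theorem.

\begin{theorem}\label{trees}
Let $T$ be a finite connected graph. The following conditions are equivalent:
\begin{enumerate}
\item[$(1)$] $T$ is homeomorphic to the resolution graph of a wild cyclic quotient singularity over $k$;
\item[$(2)$] $T$ is a tree with at least one node.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): This was recalled in (2.2).

\noindent
(2) $\Rightarrow$ (1): We may assume that $T$ has no vertex of valency two. If $L\not\equiv2\pmod p$, apply Lemma~\ref{realize} with $d=1$. If $L\equiv2\pmod p$, take $d=p+1$. Then $n\equiv L-2\equiv0\pmod p$, and the lemma applies again.
\end{proof}

Before turning to the groups, we establish a restriction which is particular to characteristic two.

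\begin{proposition}\label{diagonal}
Let $p=2$, and let $N$ be the intersection matrix of a resolution $Y$ of a wild cyclic quotient singularity $A^\sigma$. Then all diagonal entries of $N^{-1}$ are integers.
\end{proposition}

\begin{proof}
For an exceptional curve $E$, let $E^*$ denote the exceptional $\mathbb Q$-divisor which has intersection number $-1$ with $E$ and $0$ with the other exceptional curves. The diagonal entries of $N^{-1}$ are the numbers $(E^*)^2$.

Choose a sequence of point blowups $X\to\Spec A$ such that $\sigma$ lifts to $X$ and the induced map $\pi\colon X\to Y$ is a morphism. This is done by blowing up the points of indeterminacy one orbit at a time. Let $K_X$ and $K_Y$ be the canonical divisors supported on the exceptional curves. Both are integral, since $A$ and $A^\sigma$ are Gorenstein by (2.2). The intersection matrix of $X$ is unimodular, so $F^*$ is integral for every exceptional curve $F\subset X$.

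Fix an exceptional curve $E\subset Y$. The projection formula gives
$$\pi^*E^*=\sum_{\pi(F)=E}[k(F):k(E)]\,F^*\quad\hbox{and}\quad(\pi^*E^*)^2=2(E^*)^2.$$
We must therefore show that $(\pi^*E^*)^2$ is even. As $\pi$ has degree two, there are three cases.

If a single curve $F$ maps onto $E$ and $[k(F):k(E)]=2$, then $(\pi^*E^*)^2=4(F^*)^2$.

If two curves $F_1$ and $F_2$ map onto $E$, they are exchanged by $\sigma$. Hence $(F_1^*)^2=(F_2^*)^2$, and $(F_1^*+F_2^*)^2$ is even.

In the remaining case a single curve $F$ maps birationally onto $E$, with ramification index two. Then $\pi^*E^*=F^*$, and by the adjunction formula
$$(F^*)^2\equiv K_X\cdot F^*=-\ord_FK_X\pmod2.$$
The discrete valuation ring of $F$ is generated over that of $E$ by a uniformizer. Let $t^2+at+b$ be its minimal polynomial. In characteristic two its derivative is $a$, so the different has order $2\ord_E(a)$. Since $A$ is \'etale over $A^\sigma$ in codimension one, a generator of the canonical module of $A^\sigma$ pulls back to a generator of that of $A$. The ramification formula thus reads
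$$\ord_FK_X=2\ord_EK_Y+2\ord_E(a).$$
This number is even, as required.
\end{proof}

\begin{theorem}\label{groups}
Let $H$ be a finite abelian group. The following conditions are equivalent:
\begin{enumerate}
\item[$(1)$] $H$ is the discriminant group of a wild cyclic quotient singularity over $k$;
\item[$(2)$] $H\cong(\ZZ/p\ZZ)^s$ for some $s\ge0$, where $s$ is even if $p=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): By (2.2) only the parity needs proof. Let $p=2$. The formula $\langle\alpha,\beta\rangle={}^t\alpha N^{-1}\beta$ defines a nondegenerate symmetric pairing $\Phi\times\Phi\to\mathbb Q/\ZZ$. Since $\Phi$ is killed by $2$, the entries of $N^{-1}$ lie in $\frac12\ZZ$. Proposition~\ref{diagonal} now gives $\langle\alpha,\alpha\rangle=0$ for every $\alpha$. So $\Phi$ is a vector space over $\mathbb F_2$ with a nondegenerate alternating form, and its dimension is even.

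\noindent
(2) $\Rightarrow$ (1): The case $s=0$ is contained in (2.2). For $s>0$ we apply Lemma~\ref{realize} to a tree with a single node. If $s\not\equiv1\pmod p$, take $L=s+1$ and $d=1$, so that $n=s$. If $s\equiv1\pmod p$, then $p$ is odd, and we take $L=s+2$ and $d=2$. Now $n=2s\equiv2\pmod p$, and the lemma gives the result.
\end{proof}

\section{Examples}

We first work out the smallest case of the conjecture of Lorenzini and Schr\"oer which was left open in \cite{LS2}.

\begin{example}{\rm
Let $p=3$ and $s=4$. Taking the fourth roots of unity as labels gives $P=x^8-y^{12}$ and
$$f=u(v^8-\theta^{12}u^{28}).$$
The only node of $\Gamma(f)$ has weights $(2,7)$ and multiplicity $58\equiv1\pmod3$. By Lemma~\ref{toric}, each of the four singular branches contributes a chain of two $(-2)$-curves. By $(\ast)$, the other two terminal chains have determinants $2$ and $21$. The former is a single $(-2)$-curve. Let the latter correspond to the continued fraction of $21/j$, where $0<j<21$, and let $-c$ be the self-intersection of the node. Expanding the determinant gives
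$$3^4=3^4\cdot2\cdot21\cdot\Bigl(c-\frac83-\frac12-\frac j{21}\Bigr).$$
This forces $j=17$ and $c=4$. Starting from the node, the last chain therefore has self-intersections $-2,-2,-2,-2,-5$.
}\end{example}

The next example shows how Lemma~\ref{realize} respects the parity condition.

\begin{example}{\rm
Let $p=2$, and let $T$ be the tree with two nodes and four leaves. The choice $d=1$ is not allowed, and would lead to the impossible value $s=3$. For $d=3$ we get
$$P=(x-c_1y)\bigl((x-c_2y)^3-y^7\bigr),$$
where $c_1,c_2\in k^\times$ are distinct. The resulting singularity has a graph with two nodes, and $\Phi\cong(\ZZ/2\ZZ)^2$.
}\end{example}

Lorenzini and Schr\"oer also ask in the introduction of \cite{LS2} whether every Hirzebruch--Jung chain of determinant $p$ occurs when ramification along a curve is permitted. Lemma~\ref{toric} shows that it does.

\begin{example}{\rm
Let $0<a<p$, and define $\sigma(u)=u/(1+u)$ and $\sigma(v)=(1+u)^av$. Then $u^av$ is invariant and $\sigma^i(u)=u/(1+iu)$, so $\sigma$ has order $p$. By Lemma~\ref{toric}, $A^\sigma\cong S(a,1)$. Its resolution is the chain given by the continued fraction of $p/(p-a)$, and every Hirzebruch--Jung chain of determinant $p$ has this form. These actions fix the curve $u=0$ pointwise. The hypothesis on ramification is thus needed in Theorem~\ref{trees}, and for $p=2$ also in Theorem~\ref{groups}.
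}\end{example}

\end{document}
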